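\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}

\title{\textbf{\large Sharp monotonicity and rigidity of the $W$-entropy on Wasserstein space, and a conjecture of Li and Li}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

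\begin{abstract}
S.~Li and X.-D.~Li proved that the $W$-entropy $W_m$ is monotone along smooth geodesics on the Wasserstein space over a weighted Riemannian manifold $M^n$ with bounded geometry and the $CD(0,m)$-condition. We find the optimal hypothesis. On any complete weighted manifold, $W_m$ is monotone along all geodesics of finite entropy if and only if $m\geq m_*$, where $m_*$ is an explicit geometric invariant. This condition is strictly weaker than $CD(0,m)$. Under it we prove the $W$-entropy formula and the rigidity theorem without smoothness, growth or bounded geometry assumptions. We also prove rigidity on $RCD(0,N)$ spaces, where the models are the metric measure cones. Li and Li conjectured that monotonicity of $W_m$ implies $CD(0,m)$. We settle this for all pairs $(n,m)$: it holds for the geodesic flow exactly when $m=n$, and for the heat equation exactly when $m=n\leq 2$. Finally, we prove the $W$-entropy formula for the Langevin deformation without bounded geometry.
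\end{abstract}

\section{Introduction}

Perelman \cite{P} introduced the $W$-entropy and proved that it is monotone along the Ricci flow. Ni \cite{Ni} found a version for the heat equation on manifolds with non-negative Ricci curvature, and X.-D.~Li \cite{Li12} extended it to the Witten Laplacian under the curvature-dimension condition $CD(0,m)$. In optimal transport, the same condition is expressed by convexity properties of entropy along geodesics on the Wasserstein space \cite{LV,St,EKS}. S.~Li and X.-D.~Li \cite{LL,LL24} connected the two subjects. They proved a $W$-entropy formula for smooth geodesics, deduced monotonicity and rigidity under $CD(0,m)$, and conjectured in \cite{LL} that monotonicity implies $CD(0,m)$. Here we determine the exact condition for monotonicity, remove the regularity assumptions, and decide the conjecture.

We first fix the notation. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$ without boundary. Let $f\in C^2(M)$, $d\mu=e^{-f}dv$ and $L=\Delta-\nabla f\cdot\nabla$. The Bakry--Emery tensors \cite{BE} are
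\[
\Ric(L)=\Ric+\nabla^2f,\qquad \Ric_{m,n}(L)=\Ric(L)-\frac{\nabla f\otimes\nabla f}{m-n}\quad(m>n).
\]
As usual, $\Ric_{n,n}(L)=\Ric$ is defined only for constant $f$. The $CD(0,m)$-condition means $\Ric_{m,n}(L)\geq0$. We identify symmetric $2$-tensors with endomorphisms. We write $|A|$ for the Hilbert--Schmidt norm of $A$ and $A_+$ for its positive part.

A \emph{geodesic} on the Wasserstein space $P_2(M)$ is a minimizing constant speed curve $(\mu_t)_{t\in[0,T]}$ for the $L^2$-Wasserstein distance. It has \emph{finite entropy} if $\mu_t=\rho_t\mu$ and $\rho_t\log\rho_t\in L^1(\mu)$ for $0<t<T$. The end points may be singular. Following \cite{LL}, put $\Ent(\mu_t)=\int_M\rho_t\log\rho_t\,d\mu$ and
\begin{equation}\label{W}
H_m(t)=\Ent(\mu_t)+\frac m2\big(1+\log(4\pi t^2)\big),\qquad W_m(t)=\frac{d}{dt}\big(tH_m(t)\big).
\end{equation}
We say that $W_m$ is non-decreasing if $tH_m$ is convex on $(0,T)$, and then $W_m$ denotes the right derivative.

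For $w\in T_xM$ and a symmetric endomorphism $A$ of $T_xM$, let
\begin{equation}\label{q}
q_m(w,A)=|A-g|^2+\Ric(L)(w,w)+2\langle\nabla f,w\rangle+m-n .
\end{equation}
When $m>n$ this can be written as
\begin{equation}\label{q2}
q_m(w,A)=|A-g|^2+\Ric_{m,n}(L)(w,w)+\frac{\big(\langle\nabla f,w\rangle+m-n\big)^2}{m-n}.
\end{equation}
Smooth geodesics are given by the solutions of
\begin{equation}\label{geo}
\partial_t\rho+\langle\nabla\rho,\nabla\phi\rangle+\rho L\phi=0,\qquad \partial_t\phi+\tfrac12|\nabla\phi|^2=0 .
\end{equation}
The $W$-entropy formula of Li and Li \cite[Theorem 1.1 and Section 3]{LL} is
\begin{equation}\label{formula}
\frac{d}{dt}W_m(t)=\frac1t\int_M q_m(t\nabla\phi,\,t\Hess\phi)\,d\mu_t .
\end{equation}
It was proved for smooth solutions with $\rho>0$. On noncompact manifolds the proof requires $\Ric(L)$ to be bounded, and it imposes growth conditions on $\rho$ and on three derivatives of $\phi$. The extensions to R\'enyi entropies in \cite{LLL,Li24} are made under assumptions of the same kind.

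Let $h_y=\frac12d^2(y,\cdot)$. For $x\notin\Cut(y)$ define
\[
\cD(y,x)=n-\Big[\Ric(L)(\nabla h_y,\nabla h_y)+2\langle\nabla f,\nabla h_y\rangle+\big|(g-\Hess h_y)_+\big|^2\Big](x).
\]
We call
\begin{equation}\label{mstar}
m_*=\sup\{\cD(y,x):\ y\in M,\ x\notin\Cut(y)\}
\end{equation}
the \emph{critical dimension} of $(M,g,\mu)$. Since $\cD(y,y)=n$, we have $m_*\in[n,\infty]$. For a geodesic that is not smooth, $\nabla\phi$ denotes its velocity field and $\Hess\phi$ the approximate covariant derivative of this field. Both exist $\mu_t$-almost everywhere; see Section 2.

Our first result is the following sharp form of the monotonicity theorem.

\begin{theorem}\label{T1}
Let $(M,g)$ be complete, $f\in C^2(M)$ and $n\leq m<\infty$.
\begin{enumerate}
\item[(i)] $W_m$ is non-decreasing along every geodesic of finite entropy if and only if $m\geq m_*$.
\item[(ii)] Let $(\mu_t)$ be a geodesic of finite entropy. Suppose that $t\mapsto\int_M q_m(t\nabla\phi,t\Hess\phi)_-\,d\mu_t$ is locally integrable on $(0,T)$; this is automatic if $m_*<\infty$ or if $\Ric(L)$ is bounded below. Then $tH_m$ is $C^1$, $W_m$ is locally absolutely continuous, and \eqref{formula} holds for almost every $t$.
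\end{enumerate}
\end{theorem}

For compact manifolds with $CD(0,m)$, the convexity of $tH_m$ along non-smooth geodesics is due to Lott and Villani; see \cite[Section 2]{Lo}. The next proposition compares $CD(0,m)$ with the condition $m\geq m_*$.

\begin{proposition}\label{P1}
\begin{enumerate}
\item[(i)] If $CD(0,N)$ holds, then $m_*\leq N$. If $\Ric_{N,n}(L)\geq-K$ with $K\geq0$ and $M$ has diameter $D<\infty$, then $m_*\leq N+KD^2$. In particular, $m_*<\infty$ whenever $M$ is compact.
\item[(ii)] If $M$ is compact with sectional curvature $-1$ and $f=0$, then $m_*=n+(n-1)D^2$.
\item[(iii)] $m_*=n$ if and only if $f$ is constant and $\Ric\geq0$.
\end{enumerate}
\end{proposition}

The rigidity theorem also holds under the optimal hypothesis. Since $W_m$ need not be differentiable at a given time $\tau\in(0,T)$, we express the vanishing of its derivative by
\begin{equation}\label{zero}
\liminf_{t\to\tau}\frac{W_m(t)-W_m(\tau)}{t-\tau}=0 .
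\end{equation}

\begin{theorem}\label{T2}
Let $(M,g)$ be complete, $f\in C^2(M)$ and $m_*\leq m<\infty$. Let $(\mu_t)$ be a geodesic of finite entropy, and let $\tau\in(0,T)$ be such that $\rho_\tau>0$ almost everywhere. Then \eqref{zero} holds if and only if $m=n$, $f$ is constant, and there is an isometry $M\cong\R^n$ under which $\mu_t$ is the image of $\mu_\tau$ by $x\mapsto tx/\tau$ for all $t\in[0,T]$.
\end{theorem}

The profile $\rho_\tau$ is arbitrary here. The rigidity statements in \cite{LL,Li24} assert that it is Gaussian, and that clause has to be dropped. The positivity of $\rho_\tau$ is needed: on a flat torus, $W_n$ is constant along the dilations of a density supported in a small ball.

In \cite[Section 8]{LL}, Li and Li ask for an extension of their results to $RCD(0,N)$ spaces. For the heat flow, monotonicity and rigidity on such spaces were proved by Kuwada and Li \cite{KL}; see also \cite{LZ}. We answer the question for the geodesic flow. We call $(X,d,\mm)$ an \emph{$N$-cone with vertex $o$} if it is the Euclidean cone over a space $(Y,d_Y,\mm_Y)$, with vertex $o$ and measure $r^{N-1}dr\otimes\mm_Y$, where $Y$ is an $RCD(N-2,N-1)$ space or has at most two points.

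\begin{theorem}\label{T3}
Let $(X,d,\mm)$ be an $RCD(0,N)$ space with $1\leq N<\infty$ and $\supp\mm=X$. Let $(\mu_t)$ be a geodesic of finite entropy with respect to $\mm$. Then $W_N$ is non-decreasing. Suppose that $\tau\in(0,T)$ and $\rho_\tau>0$ almost everywhere. Then \eqref{zero} holds with $m=N$ if and only if $X$ is an $N$-cone and each $\mu_t$ is the image of $\mu_\tau$ under the dilation of ratio $t/\tau$ about its vertex.
\end{theorem}

The monotonicity in Theorem \ref{T3} follows quickly from \cite{EKS}. The new part is the rigidity.

We now turn to the converse problem. For a positive solution of $\partial_tu=Lu$ with unit mass, one defines $W_m=\frac{d}{dt}(tH_m)$ with $H_m=\Ent(u\mu)+\frac m2(1+\log(4\pi t))$. The conjecture in \cite[Section 1]{LL} concerns manifolds that are compact or have bounded geometry, with smooth $f$. It asserts that $CD(0,m)$ follows if $W_m$ is non-decreasing along the geodesic flow, and also if it is non-decreasing along the heat equation.

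\begin{theorem}\label{T4}
For the geodesic flow, the conjecture holds for the pair $(n,m)$ if and only if $m=n$. For the heat equation, it holds if and only if $m=n\leq2$. More precisely:
\begin{enumerate}
\item[(i)] Let $M$ be complete and $f$ smooth. Suppose that $W_n$ is non-decreasing along all geodesics of finite entropy given by smooth solutions of \eqref{geo} with $\rho>0$ and $\nabla\phi$ compactly supported. Then $f$ is constant and $\Ric\geq0$.
\item[(ii)] Let $M$ be complete with Ricci curvature bounded below, and let $f=0$. If $W_n$ is non-decreasing along every heat kernel, then the scalar curvature is non-negative. Hence $\Ric\geq0$ if $n\leq2$.
\item[(iii)] For every $m>n\geq1$ there is a smooth weight on the flat $n$-torus such that $\Ric(L)$ has a negative eigenvalue somewhere, while $W_m$ is non-decreasing along all geodesics of finite entropy and all positive solutions of the heat equation.
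\item[(iv)] For every $n\geq3$ there is a metric on $S^{n-1}\times S^1$, with $f=0$, such that $\Ric$ has a negative eigenvalue somewhere, while $W_n$ is non-decreasing along all positive solutions of the heat equation.
\end{enumerate}
\end{theorem}

Between these two flows lies the Langevin deformation of \cite{LL}. For $0<c<\infty$ it is the system
\begin{equation}\label{Lan}
\partial_t\rho+\langle\nabla\rho,\nabla\phi\rangle+\rho L\phi=0,\qquad
c^2\Big(\partial_t\phi+\frac12|\nabla\phi|^2\Big)=-\phi-\log\rho-1 .
\end{equation}
Its $W$-entropy formula is known on compact manifolds, and under bounded geometry and growth conditions \cite{LL,LL24,LLL}. Our last result needs only a lower curvature bound and first order integrability.

\begin{theorem}\label{T5}
Let $M$ be complete, $f$ smooth, and $\Ric_{m,n}(L)$ bounded below. Let $(\rho,\phi)$ be a smooth solution of \eqref{Lan} on $M\times[0,T]$ such that each $\rho_t$ is a positive probability density with finite entropy $E(t)$. Suppose that $\int_M|\nabla\phi|^2\rho\,d\mu$ and $I(t)=\int_M|\nabla\log\rho|^2\rho\,d\mu$ are bounded on $[0,T]$. Then $E$ is $C^1$ and $E'$ is absolutely continuous. For any continuous function $\alpha$ and almost every $t$,
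\begin{multline}\label{Lformula}
E''+\Big(2\alpha+\frac1{c^2}\Big)E'+\frac{I}{c^2}+m\alpha^2\\
=\int_M\Big[|\Hess\phi-\alpha g|^2+\Ric_{m,n}(L)(\nabla\phi,\nabla\phi)+\frac{(\langle\nabla f,\nabla\phi\rangle+(m-n)\alpha)^2}{m-n}\Big]\rho\,d\mu ,
\end{multline}
where the last term is omitted if $m=n$. If $CD(0,m)$ holds and the right hand side vanishes at a time when $\alpha\neq0$, then $m=n$ and $M$ is isometric to $\R^n$.
\end{theorem}

For the function $\alpha$ of the reference model in \cite{LL}, the left hand side of \eqref{Lformula} is the derivative of the relative $W$-entropy defined there.

Some related work should be mentioned. Theorem \ref{T4}(ii) rests on the short time expansion of the entropy of the heat kernel, which was studied by Xu \cite{Xu}; see also Han \cite{Han} for its relation to scalar curvature bounds. Fu, Lu and Zhang \cite{FLZ} used a second order logarithmic Poincar\'e inequality to show that the Fisher information still decreases along the heat flow when the negative part of the Ricci curvature is small. The heat flow part of Theorem \ref{T4}(iii) uses a similar mechanism. Part (iv) must keep the Euclidean constant $n$, and it needs an additional identity involving the scalar curvature.

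Section 2 collects the facts on geodesics that we need. Section 3 contains the proofs of Theorem \ref{T1}, Proposition \ref{P1} and Theorem \ref{T2}. Theorems \ref{T3}, \ref{T4} and \ref{T5} are proved in Sections 4, 5 and 6. Section 7 contains some further remarks.

\section{Lagrangian calculus on Wasserstein space}

Let $X$ be a proper geodesic space and $(\mu_t)_{t\in[0,T]}$ a geodesic in $P_2(X)$. Write $e_t(\gamma)=\gamma_t$. By \cite[Chapter 7]{V}, there is a probability measure $\Pi$ on the minimizing constant speed geodesics $\gamma:[0,T]\to X$ such that $(e_s,e_t)_\#\Pi$ is an optimal coupling of $\mu_s$ and $\mu_t$ for all $s,t$. Normalized restrictions of $\Pi$ are again optimal. Let $\Gamma=\supp\Pi$. The set $(e_s,e_t)(\Gamma)$ is cyclically monotone, and in particular
\begin{equation}\label{cm}
d^2(\gamma_s,\gamma_t)+d^2(\sigma_s,\sigma_t)\leq d^2(\gamma_s,\sigma_t)+d^2(\sigma_s,\gamma_t),\qquad\gamma,\sigma\in\Gamma .
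\end{equation}

\begin{lemma}\label{proper}
Let $0<\tau<T$ and $\supp\mu_\tau=X$. Then $e_\tau:\Gamma\to X$ is proper and surjective.
\end{lemma}

\begin{proof}
Let $K\subset X$ be compact. Since $e_\tau(\Gamma)$ is dense, there is a finite set $\Gamma_0\subset\Gamma$ such that every point within distance $1$ of $K$ is within distance $\frac12$ of $e_\tau(\Gamma_0)$. Let $\gamma\in\Gamma$ satisfy $\gamma_\tau\in K$ and $r:=d(\gamma_\tau,\gamma_T)\geq1$. Choose $\sigma\in\Gamma_0$ with $\sigma_\tau$ within distance $\frac12$ of the point of $\gamma|_{[\tau,T]}$ at distance $1$ from $\gamma_\tau$. By \eqref{cm},
\[
r^2\leq d^2(\sigma_\tau,\gamma_T)+d^2(\gamma_\tau,\sigma_T)\leq(r-\tfrac12)^2+C,
\]
where $C$ depends only on $K$ and $\Gamma_0$. Thus $r\leq C+\frac14$, and $\Gamma\cap e_\tau^{-1}(K)$ is compact by the Arzel\`a--Ascoli theorem. A proper map with dense image is surjective.
\end{proof}

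Now let $X=M$ and $0<t<T$. By Mather's shortening lemma \cite[Chapter 8]{V}, $e_t$ is injective on $\Gamma$, and the velocity field $v_t(\gamma_t):=\dot\gamma_t$ is Lipschitz on the image of each compact subset of $\Gamma$. So if $\mu_t\ll\mu$, then $v_t$ has an approximate covariant derivative $\nabla v_t$ at $\mu_t$-almost every point. These are the objects denoted by $\nabla\phi$ and $\Hess\phi$ in Theorem \ref{T1}.

The next statement is a reformulation of results of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}; see also \cite[Chapters 11 and 14]{V}.

\begin{proposition}\label{jac}
Suppose that $\mu_t=\rho_t\mu$ for $0<t<T$. For $\Pi$-almost every $\gamma$ there are a function $\ell_\gamma\in C^2(0,T)$ and a smooth field $A_\gamma$ of symmetric endomorphisms along $\gamma|_{(0,T)}$, both measurable in $\gamma$, such that on $(0,T)$
\begin{gather}
\ell_\gamma'=\langle\nabla f,\dot\gamma\rangle-\tr A_\gamma,\qquad \ell_\gamma''=|A_\gamma|^2+\Ric(L)(\dot\gamma,\dot\gamma),\label{ell}\\
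tA_\gamma(t)\leq\Hess h_{\gamma_0}(\gamma_t).\label{upper}
\end{gather}
For each fixed $t\in(0,T)$, almost surely $\ell_\gamma(t)=\log\rho_t(\gamma_t)$ and $A_\gamma(t)=\nabla v_t(\gamma_t)$.
\end{proposition}

\begin{proof}
Split $\Gamma$ into countably many relatively compact Borel sets. Their images under $e_t$ are disjoint for $0<t<T$. Passing to one piece therefore multiplies $\rho_t(\gamma_t)$ by a constant and does not change $\nabla v_t$. So we may assume that $\Gamma$ is compact.

Fix $\tau\in(0,T)$ and $s\in[0,T]\setminus\{\tau\}$. We use the following facts from \cite[Theorem 3.2, Proposition 4.1, Theorem 4.2]{CMS}. The optimal coupling of $\mu_\tau$ and $\mu_s$ is induced by a map $F_s=\exp(-\nabla\psi_s)$ with $\psi_s$ semiconcave. At $\mu_\tau$-almost every $x$, the function $\psi_s$ has a Hessian, $F_s(x)\notin\Cut(x)$, and $\Hess\psi_s(x)\leq\Hess h_{F_s(x)}(x)$. If $0<s<T$, then also
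\begin{equation}\label{MA}
(\rho_\tau e^{-f})(x)=(\rho_se^{-f})(F_s(x))\,\det dF_s(x).
\end{equation}
It follows that $-\nabla\psi_s=(s-\tau)v_\tau$ almost everywhere for $\mu_\tau$. Hence $A:=\nabla v_\tau(\gamma_\tau)$ is almost surely symmetric, and taking $s=0$ and $s=T$ gives
\begin{equation}\label{two}
-\frac{\Hess h_{\gamma_T}(\gamma_\tau)}{T-\tau}\leq A\leq\frac{\Hess h_{\gamma_0}(\gamma_\tau)}{\tau}.
\end{equation}
Moreover $dF_s(\gamma_\tau)=J(s)$, where $J$ is the matrix Jacobi field along $\gamma$ with $J(\tau)=\mathrm{Id}$ and $J'(\tau)=A$.

We claim that $J$ is invertible on all of $(0,T)$. By the index lemma, $\tau^{-1}\Hess h_{\gamma_0}(w,w)$ is the minimum of the index form among fields on $[0,\tau]$ with end values $0$ and $w$, and only the Jacobi field attains it. Suppose that $J(s)w=0$ with $0<s<\tau$ and $w\neq0$. The field equal to $0$ on $[0,s]$ and to $Jw$ on $[s,\tau]$ is not a Jacobi field, and its index is $\langle Aw,w\rangle$. This contradicts \eqref{two}. The case $s>\tau$ is symmetric.

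Put $A_\gamma=J'J^{-1}$ and
\[
\ell_\gamma(t)=\log\rho_\tau(\gamma_\tau)+f(\gamma_t)-f(\gamma_\tau)-\log\det J(t).
\]
Then $A_\gamma$ is symmetric and solves the Riccati equation $A_\gamma'+A_\gamma^2+R(\cdot,\dot\gamma)\dot\gamma=0$, which gives \eqref{ell}. By \eqref{MA}, $\ell_\gamma(s)=\log\rho_s(\gamma_s)$ almost surely. Differentiating $v_s\circ F_s=\partial_sF_s$ in space gives $\nabla v_s(\gamma_s)J(s)=J'(s)$ almost surely. Finally, $\tau$ was arbitrary in \eqref{two}. So almost surely \eqref{upper} holds for all rational $t$, and then for all $t$ by continuity.
\end{proof}

Define
\begin{equation}\label{s}
s_\gamma(t)=t\ell_\gamma(t)+\frac{mt}2\big(1+\log(4\pi t^2)\big).
\end{equation}
For a geodesic of finite entropy, $tH_m(t)=\int s_\gamma(t)\,d\Pi$. From \eqref{ell} we get
\begin{equation}\label{key}
t\,s_\gamma''=t^2\ell_\gamma''+2t\ell_\gamma'+m=q_m(t\dot\gamma,\,tA_\gamma).
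\end{equation}
The following lemma allows us to integrate this identity.

\begin{lemma}\label{fub}
Let $k_\gamma\in C^2(0,T)$ be measurable in $\gamma$, with $k_\gamma(t)\in L^1(\Pi)$ for every $t$. Suppose that $\int(k_\gamma'')_-\,d\Pi$ is locally integrable on $(0,T)$. Then so is $\int(|k_\gamma'|+|k_\gamma''|)\,d\Pi$. The function $\int k_\gamma\,d\Pi$ is $C^1$, and its derivative $\int k'_\gamma\,d\Pi$ is a primitive of $\int k_\gamma''\,d\Pi$.
\end{lemma}

\begin{proof}
We have $k_\gamma(t+\delta)+k_\gamma(t-\delta)-2k_\gamma(t)=\int(\delta-|s-t|)_+k_\gamma''(s)\,ds$, and the left hand side is $\Pi$-integrable. Hence $\int(k_\gamma'')_+\,d\Pi$ is locally integrable too. Taylor's formula
\[
k_\gamma(t)=k_\gamma(a)+(t-a)k_\gamma'(a)+\int_a^t(t-s)k_\gamma''(s)\,ds
\]
then shows that $k_\gamma'(a)\in L^1(\Pi)$. The remaining assertions follow from Fubini's theorem.
\end{proof}

\section{The $W$-entropy for the geodesic flow and the critical dimension}

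The classical argument estimates $q_m$ for arbitrary $w$ and $A$. Along a geodesic that starts at time $0$, however, $t\dot\gamma_t=\nabla h_{\gamma_0}(\gamma_t)$ and $tA_\gamma$ obeys \eqref{upper}. We shall see that there are no other constraints.

\begin{lemma}\label{alg}
Let $x\notin\Cut(y)$, $w=\nabla h_y(x)$ and $H=\Hess h_y(x)$. For every symmetric $A\leq H$,
\[
q_m(w,A)\geq m-\cD(y,x).
\]
Equality holds if and only if $A=g-(g-H)_+$, and in that case $Aw=w$.
\end{lemma}

\begin{proof}
Use an orthonormal basis in which $H$ is diagonal with entries $\lambda_i$. Since $A_{ii}\leq\lambda_i$,
\[
|A-g|^2=\sum_i(1-A_{ii})^2+\sum_{i\neq j}A_{ij}^2\geq\sum_i(1-\lambda_i)_+^2 .
\]
Equality holds exactly when $A$ is diagonal with entries $\min(1,\lambda_i)$. Differentiating $|\nabla h_y|^2=2h_y$ gives $Hw=w$, so $(g-H)_+w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{upper}, \eqref{key} and Lemma \ref{alg}, for almost every $\gamma$ and all $t\in(0,T)$,
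\begin{equation}\label{lower}
t\,s_\gamma''(t)\geq m-\cD(\gamma_0,\gamma_t)\geq m-m_* .
\end{equation}
If $m\geq m_*$, then $s_\gamma$ is convex, and so is $tH_m$. This proves sufficiency in (i).

Part (ii) follows from \eqref{key} and Lemma \ref{fub} applied to $s_\gamma$. If $m_*<\infty$, the integrability hypothesis holds by \eqref{lower}. If $\Ric(L)\geq-K$, then $\ell_\gamma''\geq-K|\dot\gamma|^2$, and $|\dot\gamma|^2\in L^1(\Pi)$. In this case Lemma \ref{fub} applies to $\ell_\gamma$, and the hypothesis follows from \eqref{key}.

It remains to prove necessity in (i). Fix $x\notin\Cut(y)$, and let $\gamma$ be the minimizing geodesic with $\gamma_0=y$ and $\gamma_1=x$, extended beyond time $1$. Let $w,H$ be as in Lemma \ref{alg}, and let $A$ be symmetric with $A<H$. Choose a smooth function $\varphi$ near $x$ with $\nabla\varphi(x)=w$ and $\Hess\varphi(x)=A$, and put
\[
F_t(z)=\exp_z\big((t-1)\nabla\varphi(z)\big).
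\]
The differential $dF_t(x)$ is invertible for $0\leq t\leq1$. Indeed, if $dF_t(x)\xi=0$, then the index lemma gives $\langle A\xi,\xi\rangle\geq\langle H\xi,\xi\rangle$ as in the proof of Proposition \ref{jac}, so $\xi=0$.

Choose $T>1$ so close to $1$ that $\gamma|_{[0,T]}$ does not meet $\Cut(y)$, that $dF_t(x)$ is invertible on $[0,T]$, and that $\Hess h_{\gamma_T}(x)+(T-1)A>0$. By continuity there is a convex ball $B$ centered at $x$ with the following property. For $z\in B$ the curve $t\mapsto F_t(z)$ is minimizing on $[0,T]$, and the functions
\[
h_{F_0(z)}-\varphi\qquad\text{and}\qquad\frac{h_{F_T(z)}}{T-1}+\varphi
\]
are smooth and convex on $B$. Both have a critical point at $z$, so both attain their minimum over $B$ there.

Let $B'\subset B$ be a sufficiently small ball centered at $x$. Then every $F_t$, $0\leq t\leq T$, is an embedding of $B'$. Moreover, for $z,z'\in B'$ the minimizing geodesic from $F_0(z)$ to $F_T(z')$, parametrized on $[0,T]$, passes at time $1$ through a point $p\in B$. Therefore
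\begin{align*}
\frac{d^2(F_0(z),F_T(z'))}{2T}&=\big(h_{F_0(z)}-\varphi\big)(p)+\Big(\frac{h_{F_T(z')}}{T-1}+\varphi\Big)(p)\\
&\geq\Big(\frac12|\nabla\varphi|^2-\varphi\Big)(z)+\Big(\frac{T-1}2|\nabla\varphi|^2+\varphi\Big)(z'),
\end{align*}
with equality when $z=z'$.

Let $\nu$ be a probability measure with a smooth density compactly supported in $B'$. The last inequality shows that $(F_0,F_T)_\#\nu$ is an optimal coupling. Hence $\mu_t=(F_t)_\#\nu$ is a geodesic, and
\begin{equation}\label{entF}
\Ent(\mu_t)=\Ent(\nu)+\int\big(f\circ F_t-f-\log\det dF_t\big)\,d\nu .
\end{equation}
This is finite and $C^2$ in $t$. If $tH_m$ is convex, then \eqref{key} at $t=1$ gives $\int q_m(\nabla\varphi,\Hess\varphi)\,d\nu\geq0$. Letting $\nu\to\delta_x$, we obtain $q_m(w,A)\geq0$. Finally take $A=g-(g-H)_+-\varepsilon g$ and let $\varepsilon\downarrow0$. By Lemma \ref{alg}, $m\geq\cD(y,x)$. \qed

\subsection{Proof of Proposition \ref{P1}}

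We isolate one step, which is used again in Section 5.

\begin{lemma}\label{local}
Suppose that every $y\in M$ has a neighborhood on which $q_n(\nabla h_y,\Hess h_y)\geq0$. Then $f$ is constant and $\Ric\geq0$.
\end{lemma}

\begin{proof}
Let $\xi\in T_yM$. At $\exp_y(r\xi)$ we have $|\Hess h_y-g|^2=O(r^4)$. The hypothesis gives $2r\langle\nabla f(y),\xi\rangle+O(r^2)\geq0$ for all $\xi$, so $\nabla f(y)=0$. Thus $f$ is constant, and the hypothesis becomes $r^2\Ric(\xi,\xi)+O(r^3)\geq0$.
\end{proof}

Let $w=\nabla h_y(x)$, so that $|w|=d(y,x)$. By \eqref{q} and \eqref{q2},
\[
\cD(y,x)\leq N-q_N(w,g)\leq N-\Ric_{N,n}(L)(w,w).
\]
This proves (i). In the situation of (ii), put $r=d(y,x)$. The eigenvalues of $\Hess h_y$ are $1$ and $r\coth r\geq1$, so $\cD(y,x)=n+(n-1)r^2$. Since $r$ takes every value in $[0,D)$, (ii) follows. One implication of (iii) is contained in (i), and the other follows from Lemmas \ref{alg} and \ref{local}. \qed

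\subsection{The rigidity theorem: proof of Theorem \ref{T2}}

Assume \eqref{zero}. We have $W_m=\int s_\gamma'\,d\Pi$ with $s_\gamma$ convex, so Fatou's lemma gives $s_\gamma''(\tau)=0$ almost surely. By Lemma \ref{proper} and Mather's lemma, $V=\tau v_\tau$ is a locally Lipschitz vector field defined on all of $M$. Since $\rho_\tau>0$ almost everywhere,
\begin{equation}\label{q0}
q_m(V,\nabla V)=0\qquad\text{almost everywhere on }M.
\end{equation}
At this stage the individual terms of $q_m$ have no sign. But equality holds in \eqref{lower} at $t=\tau$, so Lemma \ref{alg} gives $\nabla_VV=V$ almost everywhere. As $\nabla V$ is symmetric, this means that
\[
\nabla\big(\tfrac12|V|^2\big)=V\qquad\text{almost everywhere}.
\]
The right hand side is continuous. Hence $|V|^2$ is $C^1$ and the identity holds everywhere.

Along an integral curve of $-V$ with parameter $s$, we now have $\frac{d}{ds}|V|^2=-2|V|^2$. The curve therefore has finite length. By completeness it exists for all $s\geq0$ and converges to a point $o$ with $V(o)=0$.

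By \eqref{q0} and continuity, $\Ric(L)(V,V)+2\langle\nabla f,V\rangle+m-n\leq0$ everywhere. Evaluating at $o$ gives $m\leq n$, and so $m=m_*=n$. By Proposition \ref{P1}(iii), $f$ is constant and $\Ric\geq0$. Now \eqref{q0} gives $\nabla V=g$ almost everywhere. In local coordinates this equation shows successively that $V$ is $C^1$, $C^2$, and so on. Thus $\frac12|V|^2$ is a smooth function with Hessian $g$. By Tashiro's theorem \cite{Ta}, a complete manifold carrying such a function is isometric to $\R^n$. Taking $o$ as the origin, we get $V(x)=x$, and hence $\gamma_t=t\gamma_\tau/\tau$ for all $\gamma\in\Gamma$.

Conversely, along dilations of $\R^n$ we have $\Ent(\mu_t)=\Ent(\mu_\tau)-n\log(t/\tau)$. So $H_n$ and $W_n$ are constant. \qed

\section{The $W$-entropy for the geodesic flow on $RCD(0,N)$ spaces}

In this section we prove Theorem \ref{T3}. We use the following known facts about an $RCD(0,N)$ space $X$. Inequalities for $\Delta$ are understood weakly, tested against non-negative Lipschitz functions of compact support.

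\begin{enumerate}
\item[(a)] If one marginal is absolutely continuous, the optimal plan on geodesics is unique and is induced by a map from that marginal \cite{GRS}. If both marginals are absolutely continuous with bounded support, then $\rho_t(\gamma_t)^{-1/N}$ is almost surely at least the linear interpolation of its two end values \cite[Theorem 3.12]{EKS}, \cite{RS}.
\item[(b)] $X$ is proper, geodesic and doubling, and it supports a Poincar\'e inequality \cite{St,Ra}. For locally Lipschitz $\psi$, the pointwise Lipschitz constant $\lip\psi$ equals $|\nabla\psi|$ almost everywhere \cite{Ch}. If $\psi\geq0$, $\Delta\psi\leq0$ and $\psi$ vanishes at a point, then $\psi\equiv0$ \cite{BB,GR}.
\item[(c)] $\Delta h_o\leq N$ for every $o\in X$ \cite{Gi}.
\item[(d)] If $r^{-N}\mm(B_r(o))$ is independent of $r$, then $X$ is an $N$-cone with vertex $o$ \cite{DG}.
\end{enumerate}

\subsection{Monotonicity}

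By (a), for each $t\in(0,T)$ the curve $\gamma$ is almost surely determined by $\gamma_t$. Split $\Gamma$ into bounded pieces as in Section 2, and apply (a) to all triples in a countable dense set of times. We obtain positive concave functions $U_\gamma$ on $(0,T)$ with $U_\gamma(t)=\rho_t(\gamma_t)^{-1/N}$ almost surely at these times. Any given time can be added to the countable set, so this holds almost surely for each fixed $t$.

Define $s_\gamma$ by \eqref{s} with $m=N$ and $\ell_\gamma=-N\log U_\gamma$. In the sense of measures,
\begin{equation}\label{rcdkey}
s_\gamma''=-Nt\,\frac{U_\gamma''}{U_\gamma}+Nt\Big(\frac{U_\gamma'}{U_\gamma}-\frac1t\Big)^2\geq0 .
\end{equation}
So $tH_N=\int s_\gamma\,d\Pi$ is convex, and $W_N$ is the integral of the right derivatives $s_\gamma'$.

\subsection{Rigidity}

Assume \eqref{zero}. All derivatives of $s_\gamma$ and $U_\gamma$ below are right derivatives. By \eqref{rcdkey},
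\[
\liminf_{t\to\tau}\frac{s_\gamma'(t)-s_\gamma'(\tau)}{t-\tau}\geq N\tau\Big(\frac{U_\gamma'(\tau)}{U_\gamma(\tau)}-\frac1\tau\Big)^2 .
\]
(If $U_\gamma$ has a corner at $\tau$, the quotient tends to $+\infty$ as $t\uparrow\tau$.) Fatou's lemma gives
\begin{equation}\label{first}
U_\gamma'(\tau)=U_\gamma(\tau)/\tau\qquad\text{almost surely}.
\end{equation}

\emph{Step 1: a potential.} Since $(e_0,e_T)(\Gamma)$ is cyclically monotone, there are real functions $a$ on $e_0(\Gamma)$ and $b$ on $e_T(\Gamma)$ such that $b(\sigma_T)-a(\gamma_0)\leq d^2(\gamma_0,\sigma_T)/(2T)$ for $\gamma,\sigma\in\Gamma$, with equality when $\sigma=\gamma$ \cite[Chapter 5]{V}. Put
\[
\Phi_\gamma^+=a(\gamma_0)+\frac{h_{\gamma_0}}\tau,\qquad\Phi_\gamma^-=b(\gamma_T)-\frac{h_{\gamma_T}}{T-\tau},\qquad\varphi=\inf_{\gamma\in\Gamma}\Phi^+_\gamma .
\]
The triangle inequality gives $\Phi^-_\sigma\leq\Phi^+_\gamma$ for all $\sigma,\gamma\in\Gamma$. Hence, for every $\gamma\in\Gamma$,
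\begin{equation}\label{sand}
\Phi_\gamma^-\leq\varphi\leq\Phi_\gamma^+\quad\text{on }X,\qquad\text{with equalities at }\gamma_\tau .
\end{equation}
By \eqref{sand} and Lemma \ref{proper}, $\varphi$ is locally Lipschitz. Also by \eqref{sand},
\begin{equation}\label{calib}
\lip\varphi(\gamma_\tau)\leq|\dot\gamma|,\qquad\frac{d}{dt}\Big|_{t=\tau}\varphi(\gamma_t)=|\dot\gamma|^2 .
\end{equation}

\emph{Step 2: $\Delta\varphi\geq N/\tau$.} Let $\eta\geq0$ be Lipschitz and supported in a ball $B$. Define
\[
d\Lambda=\frac{\mathbf 1_B(\gamma_\tau)}{\rho_\tau(\gamma_\tau)}\,d\Pi,\qquad j_t(\gamma)=\Big(\frac{U_\gamma(t)}{U_\gamma(\tau)}\Big)^N .
\]
Since $\rho_\tau>0$ almost everywhere, $(e_\tau)_\#\Lambda=\mm|_B$. By Lemma \ref{proper}, $|\dot\gamma|$ is bounded $\Lambda$-almost everywhere. Since $j_t=\rho_\tau(\gamma_\tau)/\rho_t(\gamma_t)$, we have $(e_t)_\#(j_t\Lambda)\leq\mm$, and therefore
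\[
\int\eta(\gamma_t)\,j_t\,d\Lambda\leq\int\eta\,d\mm=\int\eta(\gamma_\tau)\,d\Lambda .
\]
For $t>\tau$, concavity and positivity of $U_\gamma$ give $(\frac{T-t}{T-\tau})^N\leq j_t\leq(\frac t\tau)^N$. So $(j_t-1)/(t-\tau)$ is uniformly bounded as $t\downarrow\tau$, and by \eqref{first} it tends to $N/\tau$. Consequently
\begin{equation}\label{eta}
\limsup_{t\downarrow\tau}\int\frac{\eta(\gamma_t)-\eta(\gamma_\tau)}{t-\tau}\,d\Lambda\leq-\frac N\tau\int\eta\,d\mm .
\end{equation}

To convert this into a statement about $\nabla\varphi$, we use the comparison of horizontal and vertical derivatives from \cite{AGS,Gi}. As $s\downarrow\tau$, the measures $(e_s)_\#\Lambda$ have uniformly bounded densities and supports, and they converge weakly to $\mm|_B$. So they converge against all locally bounded Borel functions. For locally Lipschitz $\psi$ we have $\psi(\gamma_t)-\psi(\gamma_\tau)\leq\frac12\int_\tau^t\big((\lip\psi)^2(\gamma_s)+|\dot\gamma|^2\big)ds$, and hence
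\[
\limsup_{t\downarrow\tau}\int\frac{\psi(\gamma_t)-\psi(\gamma_\tau)}{t-\tau}\,d\Lambda\leq\frac12\int_B|\nabla\psi|^2d\mm+\frac12\int|\dot\gamma|^2d\Lambda .
\]
Take $\psi=\varphi-\varepsilon\eta$ with $\varepsilon>0$. By \eqref{calib} and \eqref{eta},
\[
\frac{\varepsilon N}\tau\int\eta\,d\mm\leq\frac12\int_B|\nabla(\varphi-\varepsilon\eta)|^2d\mm-\frac12\int|\dot\gamma|^2d\Lambda
\leq\frac12\int_B\big(|\nabla(\varphi-\varepsilon\eta)|^2-|\nabla\varphi|^2\big)d\mm .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we obtain $-\int\langle\nabla\varphi,\nabla\eta\rangle\,d\mm\geq\frac N\tau\int\eta\,d\mm$, as claimed.

\emph{Step 3: the cone.} We argue with the minimum principle, as in the proof of the Cheeger--Gromoll splitting theorem. Let $\gamma\in\Gamma$. The function $\Phi_\gamma^+-\varphi$ is non-negative and vanishes at $\gamma_\tau$. By (c) and Step 2 it is superharmonic. So it vanishes identically, by (b). In particular $\gamma_0$ is the unique minimum point $o$ of $\varphi$, and this point does not depend on $\gamma$. Moreover $\Delta h_o=N$.

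We finish as in \cite{KL}, by reducing to (d). Let $r=d(o,\cdot)$, let $\chi\in C_c^1([0,\infty))$, and put $Z(\lambda)=\int\chi(\lambda r)\,d\mm$ for $\lambda>0$. Testing $\Delta h_o=N$ against $\chi(\lambda r)$ and using $|\nabla r|=1$ gives $\lambda Z'=-NZ$. Thus $Z(\lambda)=\lambda^{-N}Z(1)$ for all $\chi$, so $R^{-N}\mm(B_R(o))$ is constant. By (d), $X$ is an $N$-cone with vertex $o$. Every $\gamma\in\Gamma$ starts at $o$ and is therefore radial. So $\mu_t$ is the dilation of $\mu_\tau$ by $t/\tau$.

Conversely, along dilations of an $N$-cone, $\Ent(\mu_t)+N\log t$ is constant, and so is $W_N$. \qed

\section{The conjecture of Li and Li}

In this section we prove Theorem \ref{T4}. We write $S$ for the scalar curvature.

\subsection{The geodesic flow with $m=n$}

Fix $y\in M$, a radius $r_0$ smaller than the injectivity radius at $y$, and $0<\varepsilon<1$. Choose a smooth function $\kappa\geq0$ on $[0,\infty)$ such that
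\[
\kappa(r)=r/\varepsilon\ \text{ for }r\leq\varepsilon r_0/4,\qquad\kappa(r)=0\ \text{ for }r\geq r_0,\qquad\kappa'>-\tfrac12 .
\]
Let $\phi_0=\int_0^{d(y,\cdot)}\kappa(r)\,dr$ and $F_t=\exp(t\nabla\phi_0)$. In polar coordinates about $y$, the map $F_t$ is $r\mapsto r+t\kappa(r)$. So for $0\leq t\leq2$ it is a diffeomorphism of $M$, equal to the identity outside $B_{r_0}(y)$.

The method of characteristics now gives a smooth solution $\phi$ of the Hamilton--Jacobi equation on $M\times[0,2]$. It satisfies $\phi_2(z')-\phi_0(z)\leq d^2(z,z')/4$, with equality when $z'=F_2(z)$. Hence $\mu_t=(F_t)_\#\nu$ is a geodesic for every $\nu\in P_2(M)$. If $\nu$ has a smooth positive density of finite entropy, then this geodesic is of the kind considered in Theorem \ref{T4}(i), and its entropy is given by \eqref{entF}.

The function $q_n(\nabla\phi_1,\Hess\phi_1)$ is bounded and continuous. By hypothesis and \eqref{key}, its integral against $\mu_1$ is non-negative. Letting $\nu$ concentrate at a point, we see that it is non-negative everywhere. On $B_{r_0/4}(y)$ we have $\nabla\phi_1=\nabla h_y/(1+\varepsilon)$. Letting $\varepsilon\to0$ gives $q_n(\nabla h_y,\Hess h_y)\geq0$ on this ball. Lemma \ref{local} now proves (i). \qed

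\subsection{The heat kernel and the scalar curvature}

Let $p_t$ be the heat kernel based at $y$. We derive the part of the short time expansion of its entropy that we need (compare \cite{Xu}). In normal coordinates on a small ball $B=B_{r_0}(y)$, the Minakshisundaram--Pleijel expansion \cite{Cha,Hsu} and the expansion of the volume form read
\begin{gather*}
p_t(x)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}}\Big(1+\frac{\Ric_y(x,x)}{12}+\frac{tS(y)}6+O(|x|^3+t|x|+t^2)\Big),\\
dv=\Big(1-\frac{\Ric_y(x,x)}6+O(|x|^3)\Big)dx .
\end{gather*}
Up to errors $O(t^{3/2})$, the integrals of $1$, $|x|^2/4t$ and $\Ric_y(x,x)$ against $p_t\,dv$ over $B$ are therefore $1$, $\frac n2-\frac t6S(y)$ and $2tS(y)$. It follows that
\[
H_n(t)=\frac t2S(y)+o(t)+\mathcal R(t),\qquad \mathcal R(t)=\int_{M\setminus B}p_t\log p_t\,dv .
\]
For small $t$, the maximum principle gives $p_t\leq1$ outside $B$, so $\mathcal R(t)\leq0$. For a lower bound, apply $z\log z\geq-az-e^{-a}$ with $a=k+d^2(y,\cdot)$ and $k>0$:
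\[
\mathcal R(t)\geq-(1+kr_0^{-2})\int_Md^2(y,\cdot)\,p_t\,dv-e^{-k}\int_Me^{-d^2(y,\cdot)}dv .
\]
Since $\Ric$ is bounded below, the first integral tends to $0$ with $t$ and the second is finite. As $k$ is arbitrary, $\mathcal R(t)\to0$.

Thus $H_n(t)\to0$ and $H_n(t)\leq\frac t2S(y)+o(t)$. If $tH_n$ is convex, then its difference quotient at $0$, which is $H_n$, is non-decreasing. So $H_n\geq0$, and $S(y)\geq0$. This proves (ii). \qed

\subsection{Counterexamples for $m>n$}

Let $M$ be compact. For a smooth positive probability density $u=e^{-\psi}$, put
\[
I=\int_M|\nabla\psi|^2u\,d\mu,\qquad G=\int_M\big(|\Hess\psi|^2+\Ric(L)(\nabla\psi,\nabla\psi)\big)u\,d\mu .
\]
Along the heat equation, $\frac d{dt}\Ent=-I$ and $\frac{d^2}{dt^2}\Ent=2G$ \cite{BE}. Hence
\begin{equation}\label{heatW}
\frac{dW_m}{dt}=2tG-2I+\frac m{2t}=2t\Big(G-\frac{I^2}m\Big)+\frac{2t}m\Big(I-\frac m{2t}\Big)^2 .
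\end{equation}
So $W_m$ is non-decreasing along all solutions as soon as $G\geq I^2/m$ for all $u$. We need the following classical inequality; see \cite{EY}.

\begin{lemma}\label{circle}
On a circle of length $2\pi/\sqrt\lambda$, every smooth $\psi$ satisfies $\int\psi''^2e^{-\psi}\geq\lambda\int\psi'^2e^{-\psi}$.
\end{lemma}

\begin{proof}
Let $\omega=e^{-\psi/2}$. Since $\int\psi''\psi'^2e^{-\psi}=\frac13\int\psi'^4e^{-\psi}$, we have
\[
4\int\omega''^2=\int\big(\psi''-\tfrac12\psi'^2\big)^2e^{-\psi}=\int\big(\psi''^2-\tfrac1{12}\psi'^4\big)e^{-\psi}.
\]
By Wirtinger's inequality, $4\int\omega''^2\geq4\lambda\int\omega'^2=\lambda\int\psi'^2e^{-\psi}$.
\end{proof}

Let $M=\R^n/(2\pi\mathbb Z)^n$ and $f=\varepsilon\cos x_1$ with $\varepsilon>0$. Then $\Ric(L)=-\varepsilon\cos x_1\,dx_1^2$ has a negative eigenvalue at $x_1=0$. The components of $\nabla h_y$ are at most $\pi$ in absolute value, so
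\[
m_*\leq n+\varepsilon(\pi^2+2\pi).
\]
Given $m>n$, Theorem \ref{T1} shows that $W_m$ is non-decreasing along geodesics when $\varepsilon$ is small.

For the heat equation, let $Q=\int|\Hess\psi|^2u\,d\mu$. Let $Q_0$, $I_0$ and $Z$ be the integrals of $|\Hess\psi|^2u$, $|\nabla\psi|^2u$ and $u$ against $dx$. Since $I_0=\int u\Delta\psi\,dx$, the Cauchy--Schwarz inequality gives $Q_0\geq I_0^2/(nZ)$. Lemma \ref{circle}, applied in each variable, gives $Q_0\geq I_0$. As $|f|\leq\varepsilon$, we deduce that $Q\geq e^{-4\varepsilon}I^2/n$ and $I\leq e^{2\varepsilon}Q$. For small $\varepsilon$, therefore,
\[
G\geq Q-\varepsilon I\geq(1-\varepsilon e^{2\varepsilon})e^{-4\varepsilon}\,\frac{I^2}n\geq\frac{I^2}m .
\]
This proves (iii). \qed

\subsection{Counterexamples for the heat equation with $m=n\geq3$}

The previous argument loses a factor in the constant, which is not allowed when $m=n$. The following identity shows that positive scalar curvature compensates for this loss when $I$ is large.

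\begin{lemma}\label{scal}
Let $M$ be compact and $f=0$. For every $\alpha\in\R$,
\[
G-2\alpha I+n\alpha^2=\int_M\Big(\big|\Hess\psi+\tfrac12\Ric-\alpha g\big|^2+\alpha S+\tfrac12\Delta S-\tfrac14|\Ric|^2\Big)u\,dv .
\]
\end{lemma}

\begin{proof}
Let $B=\Hess\psi-\alpha g$. Since $I=\int u\Delta\psi\,dv$, the left hand side is $\int(|B|^2+\Ric(\nabla\psi,\nabla\psi))u\,dv$. Using $u\nabla\psi=-\nabla u$ and $\operatorname{div}\Ric=\frac12dS$, we get
\begin{align*}
\int\Ric(\nabla\psi,\nabla\psi)u\,dv&=\int\big(\langle\Ric,\Hess\psi\rangle+\tfrac12\langle\nabla S,\nabla\psi\rangle\big)u\,dv\\
&=\int\big(\langle\Ric,B\rangle+\alpha S+\tfrac12\Delta S\big)u\,dv .
\end{align*}
It remains to complete the square.
\end{proof}

Let $n\geq3$. On $S^{n-1}\times S^1$, with $\theta\in\R/\frac\pi n\mathbb Z$, consider the metrics
\[
g_\varepsilon=d\theta^2+(1+\varepsilon\cos2n\theta)^2g_{S^{n-1}},\qquad0\leq\varepsilon<1,
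\]
where $g_{S^{n-1}}$ is the unit round metric. For $\varepsilon>0$,
\[
\Ric(\partial_\theta,\partial_\theta)=\frac{4n^2(n-1)\varepsilon\cos2n\theta}{1+\varepsilon\cos2n\theta}
\]
is negative at $\theta=\pi/(2n)$. We show that for small $\varepsilon$ the inequality $G\geq I^2/n$ holds for all $u$.

\emph{The case $I\geq n^2$.} For $g_0$ we have $S=(n-1)(n-2)>0$ and $|\Ric|^2=(n-2)S$. So for small $\varepsilon$, both $S$ and $nS+\frac12\Delta S-\frac14|\Ric|^2$ are positive. Lemma \ref{scal} with $\alpha=I/n\geq n$ gives $G-I^2/n\geq0$.

\emph{The case $I\leq n^2$.} Multiply $u$ by a constant so that it has unit mass for $g_0$, and let $G_0,I_0$ be the corresponding quantities for $g_0$. The two metrics, their volume forms and their Ricci tensors differ by $O(\varepsilon)$. The two Hessians of $\psi$ differ by $O(\varepsilon)|\nabla\psi|$. Thus, with $C$ depending only on $n$,
\begin{equation}\label{pert}
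|I_0-I|\leq C\varepsilon I,\qquad G\geq(1-C\varepsilon)G_0-C\varepsilon I .
\end{equation}
In particular $I_0\leq2n^2$ for small $\varepsilon$. Write $I_0=I_1+I_2$, where $I_1$ comes from the sphere and $I_2$ from the circle. On the sphere factor we use the Cauchy--Schwarz inequality and $n-2\geq1$. On the circle we use Lemma \ref{circle} with $\lambda=4n^2$. This gives
\[
G_0\geq\frac{I_1^2}{n-1}+I_1+4n^2I_2\geq\frac{I_1^2}{n-1}+I_2^2+I_0\geq\frac{I_0^2}n+I_0 .
\]
By \eqref{pert} and $I\leq n^2$, we get $G\geq I^2/n+(1-C'\varepsilon)I$, where $C'$ depends only on $n$. So $G\geq I^2/n$ for small $\varepsilon$.

In view of \eqref{heatW}, this proves (iv) and completes the proof of Theorem \ref{T4}. \qed

\section{The $W$-entropy formula for the Langevin deformation on complete manifolds}

In this section we prove Theorem \ref{T5}. Let $K\geq0$ be such that $\Ric_{m,n}(L)\geq-K$, and write $\Gamma_2=|\Hess\phi|^2+\Ric(L)(\nabla\phi,\nabla\phi)$. By \cite{BE},
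\begin{equation}\label{BEineq}
\Gamma_2+K|\nabla\phi|^2\geq\frac1m(L\phi)^2 .
\end{equation}
Let $D_t=\partial_t+\langle\nabla\phi,\nabla\,\cdot\,\rangle$. For smooth $F$ with compact support in space, $\frac d{dt}\int F\rho\,d\mu=\int(D_tF)\rho\,d\mu$. From \eqref{Lan} and Bochner's formula,
\[
D_t\log\rho=-L\phi,\qquad D_tL\phi=-\Gamma_2-c^{-2}(L\phi+L\log\rho).
\]
Choose $\chi_k\in C_c^\infty(M)$ with $0\leq\chi_k\uparrow1$ and $|\nabla\chi_k|\leq1/k$. Put $P(t)=\int\langle\nabla\phi,\nabla\rho\rangle\,d\mu$. By hypothesis this integral converges absolutely, with a bound uniform in $t$.

Let $\beta(s)=j\tanh(s/j)$, and evaluate $\beta,\beta',\beta''$ at $\log\rho$. Integration by parts gives
\[
\frac d{dt}\int\chi_k\beta\rho\,d\mu=\int(\beta+\beta')\langle\nabla\chi_k,\nabla\phi\rangle\rho\,d\mu+\int\chi_k(\beta'+\beta'')\langle\nabla\phi,\nabla\rho\rangle\,d\mu .
\]
Integrate over $[a,b]\subset[0,T]$, let $k\to\infty$, and then let $j\to\infty$. Dominated convergence yields $E(b)-E(a)=\int_a^bP\,dt$.

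Next put $P_k=-\int\chi_k^2(L\phi)\rho\,d\mu$ and $I_k=-\int\chi_k^2(L\log\rho)\rho\,d\mu$. After integration by parts we see that $P_k\to P$ and $I_k\to I$ pointwise and boundedly on $[0,T]$. The formula for $D_tL\phi$ gives
\begin{equation}\label{Pk}
P_k\Big|_a^b+\frac1{c^2}\int_a^b(P_k+I_k)\,dt=\int_a^b\!\!\int_M\big(\chi_k^2\Gamma_2-2\chi_k\langle\nabla\chi_k,\nabla\phi\rangle L\phi\big)\rho\,d\mu\,dt .
\end{equation}
Let $X_k=\int_0^T\!\int_M\chi_k^2(\Gamma_2+K|\nabla\phi|^2)\rho\,d\mu\,dt$. By \eqref{BEineq}, the term containing $\nabla\chi_k$ in \eqref{Pk} is at most $Ck^{-1}\sqrt{X_k}$ in absolute value. Taking $[a,b]=[0,T]$ gives $X_k\leq C+C\sqrt{X_k}$, so $X_k$ is bounded. Hence $\Gamma_2$ and $(L\phi)^2$ are integrable for $\rho\,d\mu\,dt$, and we can let $k\to\infty$ in \eqref{Pk}. It follows that $P$ is absolutely continuous and that, for almost every $t$,
\[
P'+c^{-2}(P+I)=\int_M\Gamma_2\,\rho\,d\mu,\qquad P=-\int_M(L\phi)\rho\,d\mu .
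\]
So the left hand side of \eqref{Lformula} equals $\int(\Gamma_2-2\alpha L\phi+m\alpha^2)\rho\,d\mu$. Completing the squares gives \eqref{Lformula}.

Finally, suppose that $CD(0,m)$ holds and that the right hand side vanishes at a time when $\alpha\neq0$. Then $\Hess\phi=\alpha g$, so $M\cong\R^n$ by \cite{Ta}, and $\phi$ has a critical point. If $m>n$, the last term of the integrand would be positive there. Hence $m=n$. \qed

\section{Further remarks}

\begin{remark}
The conjecture for geodesics becomes true for all $m$ if one allows solutions of \eqref{geo} that exist only on a short interval around a positive time. Indeed, given $w\in T_xM$, prescribe at $t=1$ a function $\phi\in C_c^\infty(M)$ with $\nabla\phi(x)=w$ and $\Hess\phi(x)=g$, and let $\mu_1$ concentrate at $x$. Monotonicity gives $q_m(w,g)\geq0$. Replacing $w$ by $sw$ and minimizing over $s\in\R$ gives $CD(0,m)$. This is close to the characterization of $CD(0,m)$ by entropy differential inequalities in \cite{EKS,Li24}. No such modification saves the conjecture for the heat equation, because the examples of Section 5 satisfy $G\geq I^2/m$ for every density.
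\end{remark}

\begin{remark}
Lott \cite[Section 2]{Lo} suggested that convexity of functionals such as $t\Ent+mt\log t$ could serve as a basis for comparison geometry. For the Boltzmann entropy, Theorem \ref{T1} identifies the resulting condition on manifolds. It implies the Laplacian comparison $Lh_y\leq m$ off the cut locus. To see this, apply \eqref{key} along a minimizing geodesic from $y$, with $tA_\gamma=\Hess h_y$ and $t\ell_\gamma'=-Lh_y$. Lemma \ref{alg} gives $\frac d{dt}\big(t\,Lh_y(\gamma_t)\big)\leq m$, and we integrate from $0$. The converse fails. On a compact hyperbolic manifold the best constant in the Laplacian comparison is $1+(n-1)D\coth D$, which is smaller than $m_*=n+(n-1)D^2$.
\end{remark}

\begin{remark}
Taking $\alpha=1/(2t)$ in Lemma \ref{scal} puts Ni's entropy formula in the form
\[
\frac{dW_n}{dt}=2t\int_M\Big|\Hess\psi+\frac12\Ric-\frac g{2t}\Big|^2u\,dv+\int_M\Big(S+t\Delta S-\frac t2|\Ric|^2\Big)u\,dv .
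\]
So on every compact manifold with $S>0$, the entropy $W_n$ is increasing along all positive solutions of the heat equation on a time interval $(0,t_0)$ that depends only on the metric. We do not know a geometric criterion, comparable to Theorem \ref{T1}(i), for monotonicity along the heat equation for all time.
\end{remark}

\end{document}
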